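\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\DeclareMathOperator{\oc}{out}
\DeclareMathOperator{\ic}{in}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Tight Transience Bounds for Random Max-Plus Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear max-plus system becomes periodic after a transient phase. The general
bounds on the length of this phase address the worst case and are at least
linear in the number $N$ of nodes. We determine its order for a random matrix.
If the entries are independent and, for instance, uniform on an interval, then
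the transient has order $\log N$ with probability tending to $1-1/e$, and order
$\log^3N\cdot\log\log N$ with probability tending to $1/e$. The max-plus
eigenvalue decides which case occurs. The upper bounds hold for all initial
vectors at once, and the zero vector attains them up to a constant factor.
\end{abstract}

\section{Introduction}

Networks whose components wait for one another, such as railway lines,
production cells and synchronizers, are commonly modeled by the recurrence
\begin{equation}\label{eq:rec}
x_i(t+1)=\max_{1\le j\le N}\big(A_{i,j}+x_j(t)\big),\qquad x(0)=v .
\end{equation}
The same recurrence is value iteration for a deterministic Markov decision
process. In max-plus notation it reads $x(t)=A^{\otimes t}\otimes v$. By the
Cyclicity Theorem~\cite{CDQV}, the powers of an irreducible matrix~$A$ are
periodic from some index on, up to a drift of $\lambda(A)$ per step, where the
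eigenvalue $\lambda(A)$ is the largest mean weight of a cycle. The least such
index is the \emph{transient} $T(A)$. The transient $T(A,v)$ of the
system~\eqref{eq:rec} is defined likewise and is at most $T(A)$. It is the time
that the system needs to reach its steady regime.

Transience bounds were given by Hartmann and Arguelles~\cite{HA}, Bouillard and
Gaujal~\cite{BG}, Charron-Bost, F\"ugger and Nowak~\cite{CFN}, and Merlet, Nowak
and Sergeev~\cite{MNS}; see~\cite{NC} for a survey. These bounds contain a term
at least linear in~$N$, and a term inversely proportional to a gap between cycle
means. They do not tell how long a transient usually is. In a scheduling example
of~\cite{CFN}, the bound is $106$ and the transient is~$1$. Madani~\cite{Mad}
observed experimentally that value iteration on sparse random graphs finds an
optimal cycle in polylogarithmically many steps. Smoothed analysis gives
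polynomial bounds for related iterations~\cite{LS,LS2}. We know of no sublinear
transience bound for a random matrix.

This paper determines the transient of a random matrix up to a constant factor.
Let the entries of $A$ be independent, and either uniform on $[-1,0]$ or
negatives of standard exponential variables. Put
\[
\tau_N(A)=\begin{cases}
\log N&\text{if }\lambda(A)\ge-1/(eN),\\
\log^3N\cdot\log\log N&\text{otherwise.}
\end{cases}
\]
The two cases have limiting probabilities $1-1/e$ and $1/e$. We prove that for
every $\varepsilon>0$ there is a constant~$K$ such that, for all large~$N$,
\[
\Prob\Big(K^{-1}\tau_N(A)\le T(A,0)\le T(A)\le K\tau_N(A)\Big)\ge1-\varepsilon .
\]
After rescaling, the result holds for every distribution that has a positive
Lipschitz density at the upper end of its support
(Theorems~\ref{thm:super}--\ref{thm:univ}).

The two cases come from the work of Mathieu and Wilson~\cite{MW} and of Ding,
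Sun and Wilson~\cite{DSW} on the optimal cycle. Its length is bounded in the
first case and of order $\log^3N$ in the second. Their theorems, which we use,
describe the drift and the period of the steady regime. Our subject is the time
needed to reach that regime, which depends on optimal walks of all lengths
between all pairs of nodes. In the second case it turns out to last for about
$\log\log N$ periods.

We start from a deterministic transience bound in which $N$ does not appear. Its
main parameter, the \emph{excursion penalty}, is the cost of visiting the optimal
cycle with a prescribed length modulo the period. We then study the running cost
along an optimal path, which essentially stays in a strip of width $\log N$. A
path can stay away from the optimal cycle for a while by using a narrower strip.
But the shortfall in width has to halve every $O(\log^3N)$ steps, and
the number of halvings gives the factor $\log\log N$.

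Several ingredients are borrowed. Treating separately the walks that visit the
optimal cycle is standard~\cite{HA,CFN,MNS}. Counting deep descents of paths
goes back to~\cite{Ding,DSW}. A\"id\'ekon and Hu~\cite{AH} explore the same
random graph with a branching random walk, and prove estimates related to our
Lemma~\ref{lem:window}. Strips of varying width are a known tool for branching
processes with absorption~\cite{Jaf,BBS}. Our gap bound is an isolation argument
in the spirit of~\cite{MVV,LS}.

Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:strategy} gives
the deterministic bounds and a strategy in four steps.
Sections~\ref{sec:gap}--\ref{sec:narrow} take these steps in turn. The
transience bounds follow in Section~\ref{sec:bounds}, and
Section~\ref{sec:appl} extends them to other distributions and applies them.

\section{Preliminaries}\label{sec:prelim}

We write $L=\log N$ and $\Lambda=\log L$, with natural logarithms.

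\subsection{Graphs and transients}

We work with the \emph{costs} $c_{i,j}=-eNA_{i,j}$ on the complete directed
graph with loops. Parallel edges are allowed, provided that $c_{i,j}$ is the
least cost of an edge from $i$ to $j$ and that finitely many edges have cost
below any given bound. A walk~$W$ has length $\ell(W)$ and cost $c(W)$. A
\emph{path} is a walk without repeated nodes. A \emph{cycle} is a nonempty closed
walk with no other repetition. Erasing cycles splits the edges of a walk into
cycles and one path with the same ends.

Let $\mu=-eN\lambda(A)$ be the least mean cost of a cycle. In our graphs a unique
cycle~$C$ attains it. This is the \emph{critical cycle}, and $g$ denotes its
length. The \emph{reduced cost} of a walk is
\[ r(W)=c(W)-\mu\,\ell(W) . \]
It is nonnegative for closed walks. Let $F_t(i,j)$ be the least reduced cost of
a walk of length~$t$ from $i$ to~$j$. Then
$(A^{\otimes t})_{i,j}=-(F_t(i,j)+\mu t)/(eN)$. A transient does not depend on
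which period is used~\cite[Proposition~3]{CFN}. So $T(A)$ is the least index from
which $F_{t+g}=F_t$, and $T(A,0)$ is the least index from which
$\min_jF_{t+g}(i,j)=\min_jF_t(i,j)$ for all~$i$.

\subsection{Random matrices}

Until Section~\ref{sec:appl}, the $-A_{i,j}$ are independent exponential
variables of mean~$1$. We realize them by a random graph~$G$ in which, for each
pair $(i,j)$ independently, the costs of the edges from $i$ to $j$ form a Poisson
process of rate $1/(eN)$ on $(0,\infty)$.

We often use the Mecke formula~\cite[Theorem~4.4]{LP}. It computes the expected
number of $k$-tuples of distinct edges that have a given property, which may
depend on all of~$G$. One takes the probability that the property holds when $k$
prescribed edges are added to~$G$, integrates over their costs with weight
$(eN)^{-k}$, and sums over their end nodes.

Fix $\varepsilon>0$ and let $N$ be large. Constants, including those in
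$O(\cdot)$, may depend on $\varepsilon$ and on constants chosen earlier, unless
they are called absolute. An event is \emph{likely} if it fails with probability
at most an absolute constant times $\varepsilon$. Each proof may assume the
likely events established before it.

\begin{theorem}[\cite{MW,DSW}]\label{thm:cycle}
(a) The pairs (length, mean cost) of the cycles of mean cost at most~$1$ in the
matrix $(c_{i,j})$ converge in distribution to a Poisson process. Its expected
number of points in $\{k\}\times(0,x]$ is $k^{k-1}(x/e)^k/k!$, and its total
intensity is~$1$. In particular, $\Prob(\mu>1)\to1/e$.

(b) There is a constant $K$ such that it is likely that either $\mu\le1$, or
\[
\Big|\mu-1-\frac{\pi^2}{2L^2}\Big|\le\frac K{L^3}
\qquad\text{and}\qquad \frac{L^3}K\le g\le KL^3 .
\]
\end{theorem}

Both papers exclude loops. Loops are independent of the other edges and supply
the term $k=1$ in~(a). They do not affect~(b), because with probability tending
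to~$1$ no loop has its cost in $(1,1+1/L]$.

\subsection{Profiles of paths}

For a \emph{level} $\alpha>0$, the \emph{$\alpha$-height} of a walk $W$ is
$c(W)/\alpha-\ell(W)$. Its \emph{$\alpha$-profile} is the sequence of
$\alpha$-heights of its prefixes. When no level is named, we use
\[ \nu=1+\frac{\pi^2}{2L^2}+\frac K{L^3} \]
and write $h(W)$ for the height. A \emph{descent deeper than $H$} is a subwalk
of height less than $-H$. In the second case of Theorem~\ref{thm:cycle}(b),
\begin{equation}\label{eq:rh}
r(W)=\nu h(W)+(\nu-\mu)\ell(W),\qquad 0\le\nu-\mu\le2K/L^3 .
\end{equation}
The factor $\nu$ changes a height of size $O(L)$ by only $o(1)$.

Let $S_0=0,S_1,\dots$ be the random walk whose steps are exponential variables of
mean~$1$, minus~$1$.

\begin{lemma}\label{lem:count}
The expected number of paths of length $k$ from a given node whose
$\alpha$-profile lies in a Borel set $\mathcal B$ is at most
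$\alpha^k\,\Ex\big[e^{S_k};(S_0,\dots,S_k)\in\mathcal B\big]$. For paths between
two given nodes, and for cycles starting at a given node, the bound is divided
by~$N$.
\end{lemma}
\begin{proof}
There are at most $N^k$, respectively $N^{k-1}$, choices of nodes. In the
variable $x=c/\alpha-1$, the weight $(eN)^{-1}dc$ of one edge equals
$(\alpha/N)\,e^{x}\cdot e^{-(x+1)}dx$. The last factor is the law of a step
of~$S$.
\end{proof}

Let $p_H^k(x,y)$ be the density with which the walk goes from $x$ to $y$ in
$k\ge1$ steps without leaving $[0,H]$. Put $\partial(x)=1+\min\{x,H-x\}$.

\begin{theorem}[{\cite[Section~3]{DSW}}]\label{thm:kernel}
For large $H$ there is a number $\kappa_H=\exp\big(-\pi^2/(2H^2)+O(H^{-3})\big)$
such that
\begin{align}
p_H^k(x,y)&=O\big(\kappa_H^k\,\partial(x)\partial(y)/\min\{k,H^2\}^{3/2}\big)
&&(0\le x,y\le H),\label{eq:kernel}\\
p_H^k(H,y)&=O\big(\kappa_H^k/H^3\big)&&(0\le y\le1).\label{eq:cross}
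\end{align}
For $k\ge H^2$, the bound~\eqref{eq:kernel} is also a lower bound. All constants
are absolute.
\end{theorem}

For $L/2\le H\le2L$, concavity gives
\begin{equation}\label{eq:beta}
\beta(H):=\log(\nu\kappa_H)=\frac{\pi^2}2\Big(\frac1{L^2}-\frac1{H^2}\Big)+O(L^{-3})
\le\frac{\pi^2(H-L)+O(1)}{L^3} .
\end{equation}
Integrating~\eqref{eq:kernel} shows that, for such $H$ and any starting point,
\begin{equation}\label{eq:stay}
\Prob(\text{the walk stays in $[0,H]$ for $k$ steps})\le L^4\kappa_H^k .
\end{equation}

\begin{lemma}\label{lem:window}
Let $H\ge L/2$, $w>0$, $H+w\le2L$, $y\ge0$ and $k\le L^4$. From any starting
point, the probability that for $k$ steps the walk stays in a given interval of
length $H+y$ and has no descent deeper than $H$ is at most
$L^{9(1+y/w)}\kappa_{H+w}^k$.
\end{lemma}
\begin{proof}
Let the interval be $[0,H+y]$. The \emph{phase} of a time is the least integer
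$p\ge1$ such that the walk has not exceeded $H+pw$ so far. There are at most
$1+y/w$ phases, and each is an interval of time. In phase~$p$ the walk lies in
$[(p-1)w,H+pw]$. Fix the ends of the phases, with at most $k+2$ choices for each.
Then apply~\eqref{eq:stay} within each phase and use $\kappa_{H+w}\ge1/2$.
\end{proof}

An \emph{$(\alpha,H)$-plunge} is a path whose $\alpha$-profile stays in $[-H,0]$
until its last step, which takes it below $-H$. Every path of $\alpha$-height
less than $-H$ contains one, namely a minimal subpath with this property. Steps
are at least $-1$. So by Lemma~\ref{lem:count} and~\eqref{eq:cross}, the
expected number of $(\alpha,H)$-plunges of length $k$ is, with an absolute
constant,
\begin{equation}\label{eq:plunge}
O\big(Ne^{-H}(\alpha\kappa_{H+1})^k/H^3\big) .
\end{equation}

\begin{lemma}\label{lem:descent}
It is likely that every path $P$ satisfies
$h(P)\ge-L-O\big(1+\ell(P)/L^3\big)$.
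\end{lemma}
\begin{proof}
Let $H=L+K_1$ with $e^{-K_1}\le\varepsilon$. Let $\alpha=\nu-K_2/L^3$, where
$K_2$ is so large that $\alpha\kappa_{H+1}\le e^{-1/L^3}$.
Summing~\eqref{eq:plunge} over~$k$ shows that it is likely that no
$(\alpha,H)$-plunge exists. Then $c(P)\ge\alpha(\ell(P)-H)$ for every path, and
so $h(P)\ge-H-K_2\ell(P)/L^3$.
\end{proof}

\section{Strategy Outline}\label{sec:strategy}

The two propositions of this section are deterministic. Let $\Phi_t(i,j)$ be the
least reduced cost of a walk from $i$ to $j$ that has a node on~$C$ and has
length congruent to $t$ modulo~$g$. In max-plus terms this is the CSR term
of~\cite{SS,MNS}. Define the \emph{excursion penalty}
\[ \Psi(i,j)=\max_t\Phi_t(i,j) . \]
For any walks $W_1$ from $i$ to $u$ and $W_2$ from $v$ to~$j$, concatenation
gives
\begin{equation}\label{eq:triangle}
\Psi(i,j)\le r(W_1)+\Psi(u,v)+r(W_2) .
\end{equation}
A walk $W$ from $i$ to $j$ is \emph{efficient} if $r(W)\le\Psi(i,j)$.
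By~\eqref{eq:triangle}, subwalks of efficient walks are efficient. Erasing cycles
also preserves efficiency. Finally, put $\varrho(Z)=r(Z)/\ell(Z)$ for each cycle
$Z\ne C$, and let $\varrho(C)$ be the least of these numbers.

\begin{proposition}\label{prop:upper}
Suppose that every efficient path has length at most $\ell_0$, and that every
cycle~$Z$ has a node $k$ with $\Psi(k,k)\le\ell_1\varrho(Z)$. Then
$T(A)\le2\ell_0+\ell_1+g$.
\end{proposition}
\begin{proof}
Put $\tau=2\ell_0+\ell_1+g$. Let $W$ be an efficient walk from $i$ to $j$ that
is not a path. If $W$ meets~$C$, let $Z=C$. Otherwise let $Z$ minimize $\varrho$
among the cycles formed by edges of~$W$. By~\eqref{eq:triangle}, $\Psi(k,k)$ is
the same for all nodes $k$ of~$C$. So in both cases $W$ has a node $k$ with
$\Psi(k,k)\le\ell_1\varrho(Z)$.

Cut $W$ at $k$ and erase cycles in both parts. This leaves efficient paths $P_1$
and~$P_2$. By~\eqref{eq:triangle}, the erased cycles have total reduced cost
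\[ r(W)-r(P_1)-r(P_2)\le\Psi(k,k)\le\ell_1\varrho(Z) . \]
Hence those different from $C$ have total length at most~$\ell_1$. If there are
copies of $C$ among the erased cycles, delete all but one of them from~$W$. The
remaining multiset of edges has the same support and the same degree differences
as~$W$, so it forms a walk from $i$ to~$j$. Walks that attain $\Phi_t(i,j)$ are
efficient, so we obtain two facts:
\begin{enumerate}
\item[(A)] every efficient walk that avoids $C$ is shorter than~$\tau$;
\item[(B)] every $\Phi_t(i,j)$ is attained by a walk of length at most~$\tau$.
\end{enumerate}
Let $t\ge\tau$. Adding copies of $C$ to the walk in~(B) gives $F_t\le\Phi_t$. A
walk of length $t$ with reduced cost less than $\Phi_t(i,j)$ would be efficient
and avoid~$C$, contrary to~(A). Hence $F_t=\Phi_t$, which has period~$g$.
\end{proof}

Call a walk from $i$ \emph{best} if it has the least reduced cost among all walks
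from~$i$, of any length and with any end. Best walks exist and are efficient.

\begin{proposition}\label{prop:lower}
If all best walks from some node $i$ have length at least~$\ell$, then
$T(A,0)>\ell-g$.
\end{proposition}
\begin{proof}
We may assume $\ell\ge g$. If $t$ is the least length of a best walk from~$i$,
then $\min_jF_{t-g}(i,j)>\min_jF_t(i,j)$.
\end{proof}

The case $\mu\le1$ is treated directly in Section~\ref{sec:bounds}. For $\mu>1$
we proceed in four steps.
\begin{enumerate}
\item \emph{Gap bound.} We show that $1/\varrho(C)=O(L^3)$.
\item \emph{Excursion penalty.} A cycle of small mean cost contains a descent of
depth close to~$L$, and one can get from the bottom of such a descent to the top
of another at a cost close to~$L$. This gives $\ell_1=O(L^3\Lambda)$.
\item \emph{Efficient paths.} A halving argument finds very deep descents near
both ends of a long efficient path. With the gap bound, this gives
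$\ell_0=O(L^3\Lambda)$.
\item \emph{Narrow paths.} We construct a node whose best walks have length of
order at least $L^3\Lambda$.
\end{enumerate}
In Sections~\ref{sec:gap}--\ref{sec:narrow}, a statement is called likely if it
is likely that either $\mu\le1$ or the statement holds. We never condition on
$\mu>1$.

\section{Gap Bound}\label{sec:gap}

Step~1 uses two rescalings of costs. The first handles cycles that are long or
disjoint from~$C$.

\begin{lemma}\label{lem:scale}
Let $\delta=\varepsilon/(KL^3)$. It is likely that $r(Z)\ge\delta(\ell(Z)-g)$ for
every cycle~$Z$, and that $r(Z)\ge\delta\ell(Z)$ if $Z$ has no node on~$C$.
\end{lemma}
\begin{proof}
Call $C$ \emph{robust} if it remains critical when its costs are multiplied by
$1+\delta$. A cycle that is critical after this multiplication was critical
before it. The Mecke formula and a change of variables therefore give
\[ \Prob(g=j,\ C\text{ is robust})=(1+\delta)^{-j}\,\Prob(g=j) . \]
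So the probability that $g\le KL^3$ and $C$ is not robust is at most
$KL^3\delta=\varepsilon$.

If $C$ is robust, then $c(Z)+\delta\,c(Z\cap C)\ge(1+\delta)\mu\ell(Z)$, where
$Z\cap C$ is the set of common edges. Thus
$r(Z)\ge\delta\big(\mu\ell(Z)-c(Z\cap C)\big)$. Both claims follow, since
$c(Z\cap C)\le\mu g$ and $\mu>1$.
\end{proof}

\begin{lemma}\label{lem:detour}
There is a constant $\eta>0$ such that it is likely that $r(Z)\ge\eta$ for every
cycle $Z\ne C$ with a node on~$C$.
\end{lemma}
\begin{proof}
A cycle of nonpositive height can be started at a node from which its profile is
nonpositive. By~\eqref{eq:rh} and Lemma~\ref{lem:descent}, there is thus a
constant $K_3$ such that $C$ belongs to the following family~$\mathcal C$: the
cycles of length at most $KL^3$ whose profile, from some starting node, stays in
$[-L-K_3,0]$ and ends in $[-K_3,0]$. By Lemma~\ref{lem:count},
\eqref{eq:kernel} and~\eqref{eq:beta},
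\[
\Ex|\mathcal C|=O\Big(\sum_{k\le KL^3}\frac{e^{k\beta(L+K_3)}}{\min\{k,L^2\}^{3/2}}\Big)=O(1).
\]

A \emph{detour} of a cycle $Z_0$ is a nonempty path or cycle that has its ends
on~$Z_0$, its other nodes off~$Z_0$, and no edge of~$Z_0$. Close a detour with
the arc of $Z_0$ from its end to its start. Its \emph{value} is the cost of the
resulting cycle, minus the length of that cycle times the mean cost of~$Z_0$.
Let $X(Z_0)$ be the least value of a detour.

Every cycle $Z\ne C$ that meets $C$ contains a detour of~$C$. An arc of $C$ has
the least reduced cost among the walks with the same ends, because closed walks
have nonnegative reduced cost. Hence $r(Z)\ge X(C)\ge0$. By the Mecke formula, it
now suffices to show that a fixed cycle $Z_0$ of length at most $KL^3$, added
to~$G$, satisfies
\begin{equation}\label{eq:anti}
\Prob\big(0\le X(Z_0)<\eta\big)\le2\eta+o(1)
\end{equation}
uniformly in~$Z_0$. We then take $\eta$ so small that
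$\eta\,\Ex|\mathcal C|\le\varepsilon$.

By Lemma~\ref{lem:count} at level~$1$, the expected number of detours of mean
cost less than $1/2$ is $O(L^6/N)$. So we may ignore them. Fix the nodes of a
detour with $k$ edges, and write its cost vector as $y\omega$, where $y$ is the
total cost. Lebesgue measure becomes $y^{k-1}dy\,d\omega$. Let $q(y,\omega)$ be
the probability that this detour, once added, has the least value. Decreasing $y$
lowers its value by at least as much as that of any other detour, so $q$ is
nonincreasing in~$y$. For $y\ge k/2$ it follows that
\[
y^{k-1}q(y,\omega)\le\frac ky\int_0^yz^{k-1}q(z,\omega)\,dz
\le2\int_0^\infty z^{k-1}q(z,\omega)\,dz .
\]
The condition that the value lies in $[0,\eta)$ confines $y$ to an interval of
length~$\eta$. Integrate over that interval and over~$\omega$, and sum over $k$
and the nodes with weight $(eN)^{-k}$. The detour of least value is almost surely
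unique, so by the Mecke formula the right side contributes at most $2\eta$. This
proves~\eqref{eq:anti}.
\end{proof}

\begin{proposition}[Gap Bound]\label{prop:gap}
It is likely that every cycle $Z\ne C$ satisfies $\ell(Z)\le O(L^3)\,r(Z)$.
\end{proposition}
\begin{proof}
If $Z$ avoids~$C$, then $\ell(Z)\le r(Z)/\delta$. Otherwise
$\ell(Z)\le g+r(Z)/\delta\le(g/\eta+1/\delta)\,r(Z)$.
\end{proof}

\section{Excursion Penalty}\label{sec:penalty}

For step~2 we first connect nodes by walks of prescribed length, and then combine
these walks with plunges.

\subsection{Branching exploration}

Put $\theta=1-L^{-5}$. Consider a branching process in which the children of each
particle carry costs that form a Poisson process of rate $\theta/e$ on
$(0,\infty)$. A rule retains some children of bounded cost and discards the
others. The height and profile of a particle are those of the costs along its
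ancestral line. The computation of Lemma~\ref{lem:count} gives the expected
number of descendants with a given profile exactly, with $(\theta\nu)^k$ in place
of~$\nu^k$. For $k\le L^4$ the factor $\theta^k$ tends to~$1$.

\begin{lemma}\label{lem:brw}
(a) Start the process on distinct nodes. It can be coupled with $G$ so that, if
at most $NL^{-5}$ particles are retained in total, then these are distinct nodes
and each child is reached from its parent by an edge of the right cost.

(b) Suppose that the rule depends only on the generation, height and cost of a
child. Let $Y$ count the retained particles of generation $t$ with height in a
given set. Let $\psi\ge1$ bound the expected number of counted descendants of any
one retained particle. Then $\Var Y\le t\psi\,\Ex Y$.
\end{lemma}
\begin{proof}
(a) Treat the retained particles one at a time, and scan the outgoing edges of
each by increasing cost. While at most $NL^{-5}$ nodes are occupied, edges to
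unoccupied nodes arrive at rate at least $\theta/e$. Thin them to rate exactly
$\theta/e$. If the bound is exceeded, continue with independent randomness.

(b) The conditional expectation $M_s$ of $Y$ given the first $s$ generations is a
martingale. Given generation $s-1$, it is a sum of terms in $[0,\psi]$ over a
Poisson process. Its conditional variance is therefore at most $\psi M_{s-1}$.
Take expectations and sum over~$s$.
\end{proof}

\subsection{Connections}

Call an edge \emph{light} if its cost is at most $D=100\Lambda$, and \emph{heavy}
otherwise. The light and the heavy edges are independent. Given two sets $\Out$
and $\In$ of nodes, let $\oc(u)$ be the least cost of an edge from $u$ to $\Out$,
and $\ic(v)$ the least cost of an edge from $\In$ to~$v$.

\begin{lemma}\label{lem:connect}
There are sets $\Out$ and $\In$ determined by the light edges, and an interval
$J\subseteq[1,L^3]$ of at least $L^3/200$ integers, such that the following is
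likely. Both sets have at least $N/2$ nodes. For all nodes $u,v$ and all
$t\in J$, some walk of length $t$ from $u$ to $v$ has reduced cost at most
$L+O(\Lambda)+\oc(u)+\ic(v)$. Moreover $\oc(u)\le7L$ and $\ic(v)\le7L$.
\end{lemma}
\begin{proof}
Let $m=\lceil50\Lambda\rceil$, and let $K_4$ be a large constant. Put $u$ in
$\Out$ if, for every integer $t\in[L^2,L^3/100]$, at least $L\sqrt N$ nodes are
ends of walks from $u$ that use only light edges, have length $m+t$, and have
height at most $L/2+1+K_4m$. Define $\In$ in the same way with the edges
reversed. We show that $\Prob(u\notin\Out)\le\varepsilon+o(1)$. By symmetry and
Markov's inequality, it is then likely that both sets have size at least $N/2$.

Start the branching process at~$u$. For $m$ generations retain the children of
cost at most~$K_4$. This is a Galton--Watson process with Poisson offspring of
mean $z=\theta K_4/e$. The size of generation~$m$, divided by $z^m$, has mean $1$
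and variance at most $1/(z-1)$. For large $K_4$, this generation thus has at
least $L^{50}$ particles with probability at least $1-\varepsilon$. The expected
number of particles so far is $L^{O(1)}$.

Keep $\lceil L^{50}\rceil$ of them, and count their heights and generations
from~$0$ again. From now on retain a child if its cost is at most $D$ and its
height lies in $[0,H]$, where $H=L-100\Lambda$. Let $Y_t$ count the particles of
generation $t$ with height in $[L/2,L/2+1]$.

For $L^2\le t\le L^3/100$, Theorem~\ref{thm:kernel} shows that $S$ stays in
$[0,H]$ for $t$ steps and ends in $[L/2,L/2+1]$ with probability at least a
constant times $L^{-2}\kappa_H^t$. By~\eqref{eq:stay}, it stays there and makes a
step corresponding to a heavy edge with probability at most
$tL^8\kappa_H^{t-1}e^{-D/\nu}$, which is negligible in comparison.
By~\eqref{eq:beta}, $-10\Lambda\le t\beta(H)\le0$. Hence
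\[ \Ex Y_t\ge L^{50}\cdot\sqrt N\cdot L^{-3}\cdot L^{-10}=L^{37}\sqrt N . \]
By~\eqref{eq:stay}, Lemma~\ref{lem:brw}(b) applies with $\psi=L^5\sqrt N$.
Chebyshev's inequality and a union bound give $Y_t\ge L\sqrt N$ for all these $t$
with probability $1-o(1)$. Also by~\eqref{eq:stay}, the expected number of
particles up to generation $L^3/100$ is $O(L^{50}\cdot L^3\cdot L^4e^H)=O(NL^{-43})$.
So Lemma~\ref{lem:brw}(a) applies with probability $1-o(1)$, and $u\in\Out$.

Now condition on the light edges. Take $u\in\Out$ with its set of ends for
some~$t$, and $v\in\In$ with its set for $\lceil L^2\rceil$. The probability that
no edge of cost in $(D,D+1]$ leads from the first set to the second is at most
$e^{-L^2/e}$. A union bound over $u$, $v$ and $t$ gives connecting walks of height
at most $L+O(\Lambda)$ in all cases. Two more edges connect arbitrary nodes, and
the resulting lengths form the interval~$J$.

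Finally, given light edges for which $|\Out|\ge N/2$, the heavy edges yield
\begin{equation}\label{eq:tail}
\Prob\big(\oc(u)>D+x\big)\le e^{-x/(2e)},
\end{equation}
and likewise for $\ic(v)$. With $x=6L$, a union bound gives the last claim of the
lemma. Equation~\eqref{eq:rh} then turns the bounds on heights into bounds on
reduced costs.
\end{proof}

\subsection{Plunges}

Call $d$ \emph{admissible} if $d=2^j\Lambda\le L/10$ for an integer $j\ge0$. Put
$\nu_d=\nu+d/L^3$. A \emph{$d$-plunge} is a $(\nu_d,L-2d)$-plunge. Since
$\nu_d\ge\nu$, every path with a descent deeper than $L-2d$ contains a
$d$-plunge.

\begin{lemma}\label{lem:plunges}
The following is likely, simultaneously for all admissible~$d$.
\begin{enumerate}
\item[(a)] Every $d$-plunge $\sigma$, say from $x$ to~$y$, satisfies
$r(\sigma)\le-L+4d$, $\ic(x)\le120d$ and $\oc(y)\le120d$.
\item[(b)] Every cycle with mean cost in $(1,\nu_d]$ contains a $d$-plunge.
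\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=L-2d+1$. By~\eqref{eq:beta}, $\nu_d\kappa_H\le e^{-10d/L^3}$.

(a) By~\eqref{eq:plunge}, the expected number of $d$-plunges is $O(e^{2d})$, and
that of those longer than $L^3$ is $O(e^{-8d})$. Adding the edges of a plunge to
$G$ leaves the heavy edges of $G$ independent of $\Out$ and $\In$. So the Mecke
formula and~\eqref{eq:tail} apply. On the event that both sets have size at least
$N/2$, the expected number of $d$-plunges with $\ic(x)$ or $\oc(y)$ above $D+20d$
is $O(e^{2d-3d})$. These bounds have sum $o(1)$ over~$d$. For the remaining
plunges, $D+20d\le120d$ and
\[ r(\sigma)\le(\nu_d-\mu)L^3-(L-2d)\le-L+4d . \]

(b) Start such a cycle, of length~$k$, at a node from which its $\nu_d$-profile
is nonpositive. If it contains no $d$-plunge, then this profile stays in
$[-H,0]$. The profile ends within $O(k/L^2)$ of~$0$, because the mean cost
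exceeds~$1$. By Lemma~\ref{lem:count} and~\eqref{eq:kernel}, the expected number
of these cycles is
\[
O\Big(\sum_{k\ge1}e^{-10dk/L^3}\,\frac{\min\{1,k/L^2\}}{\min\{k,L^2\}^{3/2}}\Big)
=O\Big(\frac1L+\frac1d\Big).
\]
The sum over admissible $d$ is $O(\Lambda/L+1/\Lambda)=o(1)$.
\end{proof}

\begin{proposition}[Excursion Penalty]\label{prop:penalty}
It is likely that, for all nodes $u$ and~$v$,
\begin{equation}\label{eq:psi}
\Psi(u,v)\le L+O(\Lambda)+\oc(u)+\ic(v)\le16L ,
\end{equation}
and that every cycle $Z$ has a node $k$ with
$\Psi(k,k)\le O(L^3\Lambda)\,\varrho(Z)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:plunges}(b), $C$ contains a $\Lambda$-plunge $\sigma$, say from
$x$ to~$y$. Go from $u$ to $x$ by Lemma~\ref{lem:connect} and follow~$\sigma$.
Then, a fixed number of times, return from $y$ to $x$ by Lemma~\ref{lem:connect}
and follow $\sigma$ again. Each such round has reduced cost $O(\Lambda)$. Finally
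go from $y$ to~$v$. The length of each return can be chosen freely in~$J$, and
$g\le KL^3$. So a constant number of rounds suffices to reach every residue
modulo~$g$. This proves~\eqref{eq:psi}.

If a cycle $Z$ contains a $d$-plunge $\sigma$ from $x$ to~$y$,
then~\eqref{eq:triangle} and~\eqref{eq:psi} give
\[ \Psi(y,y)\le\Psi(y,x)+r(\sigma)=O(d) . \]
For $Z=C$ we can take $d=\Lambda$. For $Z\ne C$ with $L^3\varrho(Z)\le L/20$,
take the least admissible $d\ge L^3\varrho(Z)$. Then $Z$ has mean cost at most
$\nu_d$, so it contains a $d$-plunge. For all other cycles,
$\Psi(k,k)\le16L=O(L^3\varrho(Z))$ at every node. In each case the penalty is
$O(\Lambda+L^3\varrho(Z))$. This is $O(L^3\Lambda)\,\varrho(Z)$ by
Proposition~\ref{prop:gap}.
\end{proof}

\section{Efficient Paths}\label{sec:paths}

Step~3 rests on the fact that a path of height close to $-L$ cannot avoid deep
descents for long.

\begin{lemma}\label{lem:blocks}
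For every constant $K_5>0$ there are constants $b$ and $K_6\ge2$ such that, with
$B=\lceil bL^3\rceil$, the following is likely. Let $d\ge K_6\Lambda$ be
admissible. Let $Q=Q_1Q_2Q_3$ be a path with $\ell(Q_2)=B$, with
$\ell(Q_1),\ell(Q_3)\le B$, and with $h(Q)\le-L+K_5d$. Then $Q_2$ contains a
$(d/2)$-plunge.
\end{lemma}
\begin{proof}
Take $b=K_5+4$. By Lemma~\ref{lem:descent}, $Q$ has no descent deeper than
$H_1=L+O(1)$. Its profile therefore lies in $[-H_1,H_1-L+K_5d]$, an interval of
length at most $L+(K_5+1)d$. If $Q_2$ contains no $(d/2)$-plunge, then it has no
descent deeper than $L-d$.

Fix the three lengths and apply Lemma~\ref{lem:window} to each part with $w=d/b$,
using $H=H_1$ for $Q_1$ and $Q_3$ and $H=L-d$ for~$Q_2$. Each time $y/w=O(1)$.
After multiplication by the corresponding power of~$\nu$,
\eqref{eq:beta} bounds the three probabilities by
\[
L^{O(1)}e^{\pi^2d},\qquad L^{O(1)}e^{-\pi^2(b-1)d},\qquad L^{O(1)}e^{\pi^2d} .
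\]
Sum over the lengths and the start node. By Lemma~\ref{lem:count}, the expected
number of offending paths is at most
\[ N e^{-L+K_5d}\,L^{O(1)}e^{-\pi^2(b-3)d}\le L^{O(1)}e^{-d} . \]
For large $K_6$, the sum over admissible $d\ge K_6\Lambda$ is $o(1)$.
\end{proof}

\begin{proposition}\label{prop:paths}
It is likely that every efficient path has length $O(L^3\Lambda)$.
\end{proposition}
\begin{proof}
Suppose that an efficient path contains two edge-disjoint $d$-plunges, first
$\sigma_1$ from $x_1$ to $y_1$ and later $\sigma_2$ from $x_2$ to~$y_2$. Its
subpath $Q$ from $x_1$ to $y_2$ is efficient. So~\eqref{eq:triangle},
\eqref{eq:psi} and Lemma~\ref{lem:plunges} give
\begin{equation}\label{eq:two}
r(Q)\le r(\sigma_1)+\Psi(y_1,x_2)+r(\sigma_2)\le-L+O(d) .
\end{equation}
Choose $K_5$ so that this implies $h(Q)\le-L+K_5d$. Choose it also so that
$16L\le-L+K_5d_0$, where $d_0>L/20$ is the largest admissible number. Take $B$
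and $K_6$ from Lemma~\ref{lem:blocks}.

Consider an efficient path made of $2\lceil\log_2L\rceil+1$ blocks of $B$ edges,
and let $\ell'=O(L^3\Lambda)$ be its length. Each block has height at most $16L$
by~\eqref{eq:psi}. Lemma~\ref{lem:blocks}, with $Q_1$ and $Q_3$ empty, shows that
each block contains a $(d_0/2)$-plunge. Next, if both neighbors of a block
contain $d$-plunges and $d\ge K_6\Lambda$, then~\eqref{eq:two} and
Lemma~\ref{lem:blocks} show that the block contains a $(d/2)$-plunge. So we can
halve $d$ at the price of discarding one block at each end. After at most
$\log_2L$ halvings, the middle block contains a $d_*$-plunge, where $d_*$ is the
largest admissible number less than $K_6\Lambda$.

Now let $P$ be an efficient path longer than $2\ell'$. Its first $\ell'$ edges
and its last $\ell'$ edges each contain a $d_*$-plunge. With the notation above,
$r(Q)\le-L+O(\Lambda)$ and $\Psi(y_2,x_1)\le L+O(\Lambda)$. Hence $Q$ extends to
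a closed walk of reduced cost $O(\Lambda)$. Split this walk into cycles. By
Proposition~\ref{prop:gap}, those different from $C$ have total length
$O(L^3\Lambda)$. They contain every edge of $Q$ that is not on~$C$, and the path
$Q$ has at most $g$ edges on~$C$. Thus
$\ell(P)\le2\ell'+\ell(Q)=O(L^3\Lambda)$.
\end{proof}

\section{Narrow Paths}\label{sec:narrow}

For step~4 we build a long path whose profile has range well below~$L$. No
shortcut can compete with such a path. Put
\[
s=\Big\lfloor\frac{L^3}{100}\Big\rfloor,\qquad
n=\Big\lfloor\frac{\log_2L}5\Big\rfloor,\qquad
d_j=2^{-j}L^{9/10}\quad(1\le j\le n),\qquad a=L^{3/5} .
\]
Note that $d_n\ge L^{7/10}$. A profile with $n$ blocks of $s$ steps is
\emph{narrow} if it satisfies two conditions:
\begin{itemize}
\item during each block $j<n$ it stays in $[0,L-d_j]$, and it ends the block in
$[0,1]$;
\item during block $n$ it stays in $[-a,L-d_n]$, and it ends in $[-a,1-a]$.
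\end{itemize}
Let $H_j$ be the width of the strip of block~$j$, and let
$\gamma_j=-s\beta(H_j)$. By~\eqref{eq:beta}, $0<\gamma_j\le d_j/9$. Fix
\[ M=\big\lceil\exp(\gamma_1+\dots+\gamma_n+a+\Lambda^3)\big\rceil=N^{o(1)} \]
nodes, called \emph{roots}. A \emph{narrow path} is a path from a root with a
narrow profile.

\begin{lemma}\label{lem:narrow}
The expected number of narrow paths is at most $e^{2\Lambda^3}$. With probability
$1-o(1)$ there is at least one.
\end{lemma}
\begin{proof}
Apply the upper and lower bounds of Theorem~\ref{thm:kernel} to each block. Since
$L^{O(n)}=e^{O(\Lambda^2)}$, they give
\[
M\nu^{ns}\,\Ex\big[e^{S_{ns}};\ S\text{ is narrow}\big]=\exp\big(\Lambda^3+O(\Lambda^2)\big).
\]
The first claim follows from Lemma~\ref{lem:count}.

Start the branching process at the roots, and retain a child as long as its
profile obeys the two conditions. The number $Y$ of particles in generation $ns$
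has mean $\exp(\Lambda^3+O(\Lambda^2))$. Retained particles have height at
least~$-a$, and all $\beta(H_j)$ are negative. So by~\eqref{eq:stay},
Lemma~\ref{lem:brw}(b) applies with $\psi=e^{O(\Lambda^2)}$. Chebyshev's
inequality gives $Y>0$ with probability $1-o(1)$.

At any time in block~$j$, the expected number of retained particles is at most
\[
Me^{L-d_j}\exp\Big(-\sum_{i<j}\gamma_i+O(\Lambda^2)\Big)
\le N\exp\Big(-d_j+\frac{2d_j}9+a+2\Lambda^3\Big)\le Ne^{-d_n/2} .
\]
So the total is at most $NL^{-5}$ with probability $1-o(1)$, and
Lemma~\ref{lem:brw}(a) yields a narrow path.
\end{proof}

\begin{proposition}\label{prop:narrow}
It is likely that there is a node all of whose best walks have length at least
$(n-1)s$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:paths} and Lemma~\ref{lem:descent}, efficient paths have
length at most $\ell_0=O(L^3\Lambda)$ and no descent deeper than
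$H_1=L+O(\Lambda)$. Call any path with these two properties \emph{tame}. A tame
path of height at most $x\le L$ has its profile in $[-H_1,L+H_1]$. Apply
Lemma~\ref{lem:count}, Lemma~\ref{lem:window} with $w=\sqrt L$,
and~\eqref{eq:beta}. The expected number of such paths from a given node is at
most
\[ \exp\big(x+O(\Lambda\sqrt L)\big), \]
and between two given nodes this bound is divided by~$N$.

Consider pairs $(P,Q)$ of edge-disjoint paths, with $P$ narrow and $Q$ tame, such
that one of the following holds:
\begin{enumerate}
\item[(i)] $Q$ joins two nodes of~$P$, and $h(Q)\le L-d_n/3$;
\item[(ii)] $Q$ starts at a node of~$P$, and $h(Q)\le-a/2$.
\end{enumerate}
By the Mecke formula and Lemma~\ref{lem:narrow}, their expected number is at most
\[
e^{2\Lambda^3}(ns+1)^2\big(e^{-d_n/3}+e^{-a/2}\big)e^{O(\Lambda\sqrt L)}=o(1).
\]
So we may assume that there is no such pair, and that there is a narrow path~$P$.
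Let $i$ be its root. For a node $u$ of~$P$, let $R(u)$ be the reduced cost of the
prefix ending at~$u$. By~\eqref{eq:rh}, we have $R(u)\ge0$ in the first $n-1$
blocks, $r(P)\le-a+O(\Lambda)$, and
\[ |R(v)-R(u)|\le L-d_n+a+O(\Lambda)<L-d_n/3 \]
for all nodes $u,v$ of~$P$.

Erase the cycles of a best walk from~$i$. The result is a best path~$P'$, which
is efficient, so its subpaths are tame. Let $u^*$ be the last node of $P'$
on~$P$. Cut the part of $P'$ up to $u^*$ at its nodes on~$P$. A piece from $u$ to
$v$ that is an edge of $P$ has reduced cost $R(v)-R(u)$. Any other piece is
edge-disjoint from~$P$. Since (i) is excluded, its reduced cost exceeds
$L-d_n/3$, and hence exceeds $R(v)-R(u)$. But the pieces have total reduced cost
at most $R(u^*)$, because $P'$ is best. So all of them are edges of~$P$, and $P'$
follows $P$ up to~$u^*$.

Since (ii) is excluded, the rest of $P'$ has reduced cost greater than
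$-\nu a/2$. If $u^*$ were in the first $n-1$ blocks, we would get
$r(P')>-\nu a/2>r(P)$, a contradiction. Hence $\ell(P')\ge(n-1)s$.
\end{proof}

\section{Polylogarithmic and Logarithmic Transience Bounds}\label{sec:bounds}

Recall that $\mu>1$ means $\lambda(A)<-1/(eN)$, and that this event has limiting
probability $1/e$.

\begin{theorem}[Polylogarithmic Bound]\label{thm:super}
For every $\varepsilon>0$ there is a constant $K'$ such that, for all large~$N$,
the following holds with probability at least $1-\varepsilon$. If
$\lambda(A)<-1/(eN)$, then
\[
\frac1{K'}\log^3N\cdot\log\log N\le T(A,0)\le T(A)\le K'\log^3N\cdot\log\log N .
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:penalty} and~\ref{prop:paths},
Proposition~\ref{prop:upper} applies with $\ell_0$ and $\ell_1$ in
$O(L^3\Lambda)$. Propositions~\ref{prop:lower} and~\ref{prop:narrow} give
$T(A,0)>(n-1)s-g$. Here $g\le KL^3$, and $(n-1)s$ has order $L^3\Lambda$.
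Replacing $\varepsilon$ by a fixed fraction of itself gives the stated
probability.
\end{proof}

\begin{theorem}[Logarithmic Bound]\label{thm:sub}
For every $\varepsilon>0$ there is a constant $K'$ such that, for all large~$N$,
the following holds with probability at least $1-\varepsilon$. If
$\lambda(A)\ge-1/(eN)$, then
\[ \frac1{K'}\log N\le T(A,0)\le T(A)\le K'\log N . \]
\end{theorem}
\begin{proof}
Here we keep only the cheapest edge from $i$ to~$j$. By
Theorem~\ref{thm:cycle}(a), there is a constant $\eta>0$ for which it is likely
that $\mu\le1$ implies
\[ \eta\le\mu\le1-\eta,\qquad g\le1/\eta,\qquad\varrho(C)\ge\eta . \]

We first bound~$\Psi$, following Janson~\cite{Jan}. The cost $X$ at which
Dijkstra's algorithm from a given node has reached all nodes is a sum of
independent exponential variables of rates $k(N-k)/(eN)$, for $1\le k<N$. Since
$1/(1-x)\le e^{2x}$ for $0\le x\le1/2$, we get
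\[ \Ex\exp\Big(\frac{(N-1)X}{2eN}\Big)\le\exp\Big(\sum_{k<N}\frac{N-1}{k(N-k)}\Big)\le e^2N^2 . \]
So with probability $1-o(1)$, any two nodes are joined at cost at most $30L$.
With probability $1-o(1)$, some loop costs at most~$L$. Go from $i$ to~$C$, then
to this loop, repeat the loop fewer than $g$ times, and go on to~$j$. This shows
$\Psi(i,j)=O(L)$, so we can take $\ell_1=O(L)$.

By Lemma~\ref{lem:count} at level~$1$, the expected number of paths $P$ with
$c(P)\le(1-\eta/2)\ell(P)-2L$ is at most $N\sum_ke^{-\eta k/2-2L}=o(1)$. So every
path satisfies $r(P)\ge\eta\ell(P)/2-2L$, and efficient paths have length $O(L)$.
Proposition~\ref{prop:upper} gives $T(A)=O(L)$.

For the lower bound, start the branching process at $\lceil\sqrt N\rceil$ nodes.
Retain only the cheapest child of each particle, and only if it costs at most
$\eta/2$. Each line survives each step with probability bounded away from~$0$. So
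for a small constant $\eta'>0$, with probability $1-o(1)$ some line survives for
$m=\lfloor\eta'L\rfloor$ steps. By Lemma~\ref{lem:brw}(a), some path has $m$
edges of cost at most $\eta/2$, and hence reduced cost at most $-m\mu/2$. Every
edge has reduced cost at least $-\mu$. So all best walks from the start of this
path have length at least $m/2$, and Proposition~\ref{prop:lower} gives
$T(A,0)>m/2-g$.
\end{proof}

In particular, $\log T(A)/\log\log N$ converges in distribution to a variable
that equals $1$ with probability $1-1/e$ and $3$ with probability $1/e$.

\section{Applications}\label{sec:appl}

\subsection{Other distributions}

Only the entries near the top of the support affect the bounds.

\begin{theorem}\label{thm:univ}
Let the entries of $A$ be independent real variables with a common distribution,
not depending on~$N$, whose support has a finite maximum~$a_*$. Suppose that
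near $a_*$ this distribution has a density $f$ with $f(a_*-x)=f_0+O(x)$ as
$x\downarrow0$, where $f_0>0$. Then Theorems~\ref{thm:super} and~\ref{thm:sub}
hold with the threshold $a_*-1/(ef_0N)$ in place of $-1/(eN)$, and the two cases
have the same limiting probabilities.
\end{theorem}
\begin{proof}
Put $c'_{i,j}=eNf_0(a_*-A_{i,j})$, which does not affect transients. Let
$c_{i,j}$ be the exponential costs used so far, without parallel edges. On
$[0,L^2)$, both have density $(eN)^{-1}(1+O(L^2/N))$. The squared Hellinger
distance between the laws of $\min\{c_{i,j},L^2\}$ and $\min\{c'_{i,j},L^2\}$ is
therefore $O(L^6/N^3)$. It is subadditive over the $N^2$ entries. So the two
matrices can be coupled such that, with probability $1-o(1)$, these truncations
agree everywhere. Call an edge \emph{costly} if its cost is at least~$L^2$.

For the costs $c$, it is likely that $\Psi=O(L)$ in both cases. Then no efficient
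walk has a costly edge. A costly edge from $u$ to $v$ can be replaced by a walk
that attains $\Phi_1(u,v)$. This walk is efficient, so it has no costly edge. The
replacement preserves the length modulo~$g$ and passes through~$C$. It strictly
lowers the reduced cost, whether that is computed from $c$ or from $c'$, with the
same~$\mu$. Hence $c$ and $c'$ have the same $\mu$, $C$ and $\Phi_t$, and the
same efficient walks. Facts (A) and (B) in the proof of
Proposition~\ref{prop:upper} involve only efficient walks, and so does the
hypothesis of Proposition~\ref{prop:lower}. Both bounds therefore carry over
to~$c'$.
\end{proof}

\subsection{Synchronizers and value iteration}

The round times of a network synchronizer with constant delays
follow~\eqref{eq:rec}, with $A$ the matrix of delays~\cite{CFN}. Let the network
be complete, and draw all delays, including those on the loops, independently and
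uniformly from an interval. By Theorem~\ref{thm:univ}, with probability at least
$1-\varepsilon$ the execution is periodic after $O(\log^3N\cdot\log\log N)$
rounds, whatever the starting times are. With limiting probability $1/e$, a
simultaneous start needs this many rounds.

The same holds for value iteration on a deterministic Markov decision process
with such rewards and all transitions allowed. After the transient, the
maximizing actions repeat with period~$g$, and the optimal mean reward equals
$(x_i(t+g)-x_i(t))/g$. Thus polylogarithmic convergence, as seen in Madani's
experiments, holds for complete graphs, whereas a logarithmic bound on the
transient fails with probability tending to $1/e$. Our proof does not cover his
sparse model or entries that are unbounded above, and it does not identify the
limit law of $T(A)/\tau_N(A)$.

\end{document}
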